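# A necessary and sufficient condition for excision in reachability homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth and Roff proved excision and Mayer–Vietoris theorems in reachability homology for all pushouts along a long cofibration of directed graphs. We determine exactly which maps $A\to X$ have this property. They are the maps for which certain finite systems of inequalities have homologically equivalent solution sets in $A$ and in $X$. We also show that integral excision forces every pushout to be a homotopy pushout, and that the number of unknowns in the criterion cannot be bounded uniformly. The maps we characterize form the largest possible class of cofibrations for reachability homology.

## 1. Introduction

### Setting

We follow the conventions of [HR1]. Graphs are directed and may be infinite, and maps of graphs may contract edges. We write $u\le v$ if there is a directed path from $u$ to $v$. Let $NG$ be the nerve of this preorder on $V(G)$. Fix a nonzero commutative ring $R$, and let $C(G)$ be the normalized chain complex of $NG$ over $R$. Its homology is the *reachability homology* $\mathrm{RH}_*(G)$. A map of graphs, preorders or simplicial sets is an *$R$-equivalence* if it induces an isomorphism on homology over $R$.

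Consider a pushout of graphs

$$
\begin{array}{ccc}
A&\xrightarrow{\ f\ }&Y\\
{\scriptstyle i}\downarrow&&\downarrow{\scriptstyle j}\\
X&\longrightarrow&P=X\cup_AY.
\end{array}\tag{1}
$$

A commutative square of this shape is *$R$-cocartesian* if $\operatorname{Cone}C(i)\to\operatorname{Cone}C(j)$ is a quasi-isomorphism. Equivalently, its total complex is acyclic, so the condition is symmetric in $X$ and $Y$. For a subgraph inclusion $i$, it is exactly the excision isomorphism $\mathrm{RH}_*(X,A)\cong\mathrm{RH}_*(P,Y)$. It always yields the Mayer–Vietoris sequence

$$
\cdots\to \mathrm{RH}_k(A)\to \mathrm{RH}_k(X)\oplus \mathrm{RH}_k(Y)\to \mathrm{RH}_k(P)\to \mathrm{RH}_{k-1}(A)\to\cdots .
$$

Call $i$ **$R$-excisive** if (1) is $R$-cocartesian for every $f$. This is a homological version of the notion of flat map, or h-cofibration [BB].

### Previous results

An induced subgraph inclusion $A\subseteq X$ is a *long cofibration* if:

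* no edge enters $A$ from outside; and
* for each $x$ reachable from $A$ there is $\pi(x)\in A$ such that $a\le x\iff a\le\pi(x)$ for all $a\in A$.

Hepworth and Roff [HR1, §6] proved that long cofibrations are $R$-excisive, and that the nerve takes pushouts along them to homotopy pushouts. Their proof uses Thomason's theorem on Dwyer maps [T].

Later work has gone in two directions. One concerns the finite pages of the magnitude-path spectral sequence, for which [HR2] and [LRW] prove excision and Mayer–Vietoris theorems under sufficient conditions. Kishimoto and Tong [KT] prove van Kampen theorems and low-degree Mayer–Vietoris sequences for $r$-separable pairs and $r$-cofibrations. Their $\infty$-cofibrations are the long cofibrations.

The other direction is categorical. Pushouts along Dwyer maps are pushouts of $\infty$-categories [HORR], and Haine, Ramzi and Steinebrunner [HRS] compute all mapping spaces in pushouts of $\infty$-categories along fully faithful functors. This gives excision whenever the $\infty$-categorical pushout is itself a preorder. That condition is not necessary, as Example 8 shows.

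To my knowledge, no necessary and sufficient condition for excisiveness was known. We give one, with no hypothesis on $i$. We do not treat the finite pages of the spectral sequence.

### New results

A **system** over $A$ with $n\ge1$ unknowns is a list $\sigma=(S_1,T_1;\dots;S_n,T_n)$ of finite subsets of $V(A)$, not all empty. Its solution set in $X$ is

$$
X(\sigma)=\{(x_1,\dots,x_n)\in V(X)^n:\ x_1\le\dots\le x_n,\quad i(S_k)\le x_k\le i(T_k)\text{ for all }k\},
$$

with the coordinatewise preorder. An inequality involving a set is required for every element of that set. Define $A(\sigma)$ in the same way, using the identity of $A$.

The system is **admissible** if

$$
s\not\le t\ \text{ in }A\qquad\text{whenever } s\in S_l,\ t\in T_k,\ l\ge k+2 .
$$

In particular, every system with at most two unknowns is admissible.

**Theorem A.** *For any map of graphs $i\colon A\to X$, the following are equivalent.*

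* *(a) The map $i$ is $R$-excisive.*
* *(b) For every admissible system $\sigma$, the map $A(\sigma)\to X(\sigma)$ is an $R$-equivalence.*

*For $R=\mathbb Z$ they are also equivalent to:*

* *(c) For every $f$, the nerve takes (1) to a homotopy pushout.*

For finite graphs, only systems with at most $|V(A)|+1$ unknowns need be checked (Lemma 3). Hence the homotopical property (c) is decidable.

The criterion simplifies when $A$ is *convex*, meaning an induced subgraph that contains every directed path between its vertices.

**Theorem B.** *A convex subgraph inclusion $A\subseteq X$ is $R$-excisive if and only if (b) holds for the three kinds of system*

$$
S\le x,\qquad\qquad x\le T,\qquad\qquad T\ge x_1\le x_2\ge S,
$$

*with $S,T$ finite and nonempty. If no edge enters $A$ from outside, the first kind suffices. In that case, $A\subseteq X$ is $R$-excisive if and only if*

$$
\{a\in A:S\le a\}\hookrightarrow\{x\in X:S\le x\}\tag{2}
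$$

*is an $R$-equivalence for every finite nonempty $S\subseteq V(A)$.*

For a long cofibration, $\pi$ is a homotopy inverse of (2), so we recover the theorem of Hepworth and Roff. Without convexity there is no such simplification.

**Theorem C.** *For every $n\ge2$ there is an acyclic graph $X$ on $5n-1$ vertices and an induced directed path $A\subseteq X$ with the following properties, for every $R$. The map $A(\sigma)\to X(\sigma)$ is an $R$-equivalence for all systems with fewer than $n$ unknowns, but $A\subseteq X$ is not $R$-excisive.*

In [HR1, §6] it is left open whether long cofibrations fit into a formal homotopical framework. Theorem A describes the largest class of maps that does.

**Corollary D.** *Graphs form a Brown category of cofibrant objects whose weak equivalences are the $R$-equivalences and whose cofibrations are the maps satisfying (b). In every Brown category structure on graphs with these weak equivalences, all cofibrations satisfy (b).*

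## 2. Tools

We attribute homotopical properties to a preorder through its nerve. We use three standard facts.

* Monotone maps $u,v$ with $u\le v$ pointwise are homotopic.
* A preorder with an element comparable to all elements is contractible.
* A monotone map $\pi\colon G\to W$ is a weak equivalence if every $\{g:\pi(g)\le w\}$ is contractible [Q, Theorem A].

Say that a map $\phi$ is **assembled** from a finite indexed family $(\phi_\lambda)$ if, whenever all but one of the maps $\phi,\phi_\lambda$ are $R$-equivalences, so is the remaining one. For the empty family, this means that $\phi$ is an $R$-equivalence.

This relation is transitive, directly from the definition. If $\phi$ is assembled from the $\phi_\lambda$, and each $\phi_\lambda$ from maps $\phi_{\lambda\mu}$, then $\phi$ is assembled from all the $\phi_{\lambda\mu}$.

**Lemma 1.** *Let $\phi\colon K\to K'$ be a map of simplicial sets. Let $(K_\alpha)_{\alpha\in\Lambda}$ and $(K'_\alpha)_{\alpha\in\Lambda}$ be finite covers by simplicial subsets, with $\phi(K_\alpha)\subseteq K'_\alpha$. Then $\phi$ is assembled from the maps $\bigcap_{\alpha\in I}K_\alpha\to\bigcap_{\alpha\in I}K'_\alpha$, for $\emptyset\ne I\subseteq\Lambda$.*

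*Proof.* The Čech sequence

$$
0\to C\Big(\bigcap_\alpha K_\alpha\Big)\to\dots\to\bigoplus_\alpha C(K_\alpha)\to C(K)\to0
$$

is exact. Indeed, the summand belonging to a nondegenerate simplex $\xi$ is the augmented chain complex of the full simplex on the nonempty set $\{\alpha:\xi\in K_\alpha\}$. The same holds for $K'$. Taking mapping cones gives a finite exact sequence of complexes. If all its terms but one are acyclic, then so is the remaining term, and so is each of its direct summands. ∎

A cover of a preorder by up-sets induces a cover of its nerve, as one sees by looking at the first vertex of a simplex. The same holds for a cover by down-sets.

A **staircase** in a preorder is a sequence of subsets $W_k=U_k\cap D_k$, for $0\le k\le m$, where $U_0\supseteq\dots\supseteq U_m$ are up-sets and $D_0\subseteq\dots\subseteq D_m$ are down-sets. Put $W=\bigcup_kW_k$. For nonempty $I\subseteq\{0,\dots,m\}$, put

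$$
W_I=\Big\{(x_k)\in\prod_{k\in I}W_k:\ x_k\le x_l\text{ for }k<l\Big\}.
$$

**Lemma 2.** *Let $(W_k)$ and $(W'_k)$ be staircases in two preorders, and let a monotone map carry each $W_k$ into $W'_k$.*

1. *The map $W\to W'$ is assembled from the maps $W_I\to W'_I$.*
2. *Suppose that $m=1$, that $W_0,W_1,W_0',W_1'$ are contractible, and that $W_{\{0,1\}}\to W'_{\{0,1\}}$ is a $\mathbb Z$-equivalence. Then $W\to W'$ is a weak equivalence.*

*Proof.* Let $G=\{(I,x):x\in W_I\}$, with $(I,x)\le(I',x')$ when $I\subseteq I'$ and $x_k\le x'_k$ for all $k\in I$. The map $\pi\colon G\to W$ given by $\pi(I,x)=x_{\max I}$ is monotone and natural.

We show that $\pi$ is a weak equivalence. Fix $w\in W$, and let $j$ be the largest index with $w\in W_j$. Let $F=\{g:\pi(g)\le w\}$. Suppose $(I,x)\in F$ and $k=\max I>j$. Then $w\in U_k\cap D_j\subseteq W_k$, a contradiction. So $\max I\le j$ throughout $F$.

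We can therefore define a monotone map $u\colon F\to F$ by adjoining $j$ to $I$ and setting the $j$th coordinate equal to $w$. It satisfies $g\le u(g)\ge(\{j\},w)$. Thus $F$ is contractible, and $\pi$ is a weak equivalence.

The up-sets $G_k=\{(I,x):k\in I\}$ cover $G$. Restricting tuples to $I$ gives a deformation retraction of $\bigcap_{k\in I}G_k$ onto $W_I$. Lemma 1 now gives part 1.

In part 2, the same cover identifies $W\to W'$, up to weak equivalence, with the unreduced suspension of $W_{\{0,1\}}\to W'_{\{0,1\}}$. The latter map is a bijection on components and a $\mathbb Z$-equivalence on each component. Suspensions of connected spaces are simply connected, so Whitehead's theorem applies to each suspended component. Gluing these along the two poles proves part 2. ∎

From now on, call a system $\sigma$ **good** if $A(\sigma)\to X(\sigma)$ is an $R$-equivalence.

**Lemma 3.** *The following moves preserve admissibility and do not change whether a system is good.*

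1. *If $T_{k-1}=\emptyset$ or $S_k=\emptyset$, where $2\le k\le n$, merge $x_{k-1}$ and $x_k$ into one unknown with parameters $(S_{k-1}\cup S_k,\ T_{k-1}\cup T_k)$.*
2. *For $k<l$, delete from $S_l$ an element of $S_k\cap S_l$, or delete from $T_k$ an element of $T_k\cap T_l$.*

*Proof.* Move 2 does not change the solution sets. For move 1, replace $x_{k-1}$ by $x_k$ if $T_{k-1}=\emptyset$, and otherwise replace $x_k$ by $x_{k-1}$. This is a natural monotone retraction, comparable with the identity, onto the solutions with $x_{k-1}=x_k$. Neither move increases the distance between the positions of two parameters, so admissibility is preserved. ∎

A system is **reduced** if neither move applies. Then $S_2,\dots,S_n$ and $T_1,\dots,T_{n-1}$ are nonempty, the $S_k$ are pairwise disjoint, and the $T_k$ are pairwise disjoint. In particular $n\le|V(A)|+1$.

## 3. Finite extensions

A **finite extension** $A\subseteq Y$ adjoins a finite set $H$ of new vertices and finitely many new edges, each with at least one end in $H$. The pushout $P$ then has vertex set $V(X)\sqcup H$.

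**Lemma 4.** *If (1) is $R$-cocartesian for all finite extensions $f$, then it is so for all $f$. The same holds for being a homotopy pushout on nerves.*

*Proof.* Given $f\colon A\to Y$, let $\widehat Y$ be $A\sqcup Y$ with added edges $a\rightleftarrows f(a)$. Then $\widehat P=X\cup_A\widehat Y$ is $X\sqcup Y$ with added edges $i(a)\rightleftarrows f(a)$.

Under the quotient maps $\widehat Y\to Y$ and $\widehat P\to P$, every vertex and edge lifts, and vertices with the same image reach each other. So both maps are equivalences of preorders, and we may replace $Y$ by $\widehat Y$.

Now $\widehat Y$ is a directed union of finite extensions of $A$, and $\widehat P$ is the directed union of the corresponding pushouts. Nerves commute with these unions, because a simplex is witnessed by finitely many edges. Both properties pass to directed unions. ∎

Call $i$ **full** if $i(a)\le i(b)$ implies $a\le b$. *For the rest of this section, $i$ is full and $A\subseteq Y$ is a finite extension.*

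By fullness, each excursion into $X$ of a path between vertices of $H$ can be replaced by an excursion into $A$. Hence $Y$ and $P$ induce the same preorder on $H$. For $h\in H$, define finite sets

$$
\begin{aligned}
S(h)&=\{s\in V(A):\text{there is a new edge }h'\to s\text{ with }h'\in H,\ h\le h'\},\\
T(h)&=\{t\in V(A):\text{there is a new edge }t\to h'\text{ with }h'\in H,\ h'\le h\}.
\end{aligned}
$$

Considering the last or first vertex of $H$ on a path gives, for $x\in V(X)$,

$$
\begin{aligned}
h\le x\text{ in }P&\iff i(s)\le x\text{ in }X\text{ for some }s\in S(h),\\
x\le h\text{ in }P&\iff x\le i(t)\text{ in }X\text{ for some }t\in T(h).
\end{aligned}\tag{3}
$$

The same holds with $Y,A$ in place of $P,X$. Also,

$$
s\in S(h),\quad t\in T(h'),\quad s\le t\text{ in }A\quad\Longrightarrow\quad h\le h'.\tag{4}
$$

Choose one vertex from each mutual reachability class in $H$. These vertices form a poset $\overline H$. For $L,M\subseteq\overline H$, put

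$$
P[L,M]=\{p\in V(P):L\le p\le M\},\qquad X[L,M]=V(X)\cap P[L,M].
$$

The first set carries the preorder of $P$, and **the second carries the preorder of $X$**. Define $Y[L,M]$ and $A[L,M]$ in the same way inside $Y$. These four preorders form a commutative square $\square[L,M]$, and $\square[\emptyset,\emptyset]$ is (1). Put $H[L,M]=\overline H\cap P[L,M]$.

Fix $L$ and $M$. For $Q\in\{A,X,Y,P\}$ and nonempty $J\subseteq H[L,M]$, let $Q_J\subseteq Q[L,M]$ consist of the elements comparable with every member of $J$. Comparability is taken in $Y$ for $Q=A,Y$, and in $P$ for $Q=X,P$. Put

$$
Q^\circ=\bigcup_{h\in H[L,M]}NQ_{\{h\}}\ \subseteq\ NQ[L,M].
$$

The intersections in this cover are the simplicial sets $NQ_J$.

**Lemma 5.** *We have $NP[L,M]=NX[L,M]\cup P^\circ$ and $NX[L,M]\cap P^\circ=X^\circ$, and likewise for $Y$ and $A$. Consequently, $\square[L,M]$ is $R$-cocartesian if and only if the square formed by $A^\circ,X^\circ,Y^\circ,P^\circ$ is.*

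*Proof.* Take a simplex of $NP[L,M]$ that is not in $NX[L,M]$. Either it has a vertex in $H$, or two of its consecutive vertices are joined by a path through $H$. In both cases, some member of $H[L,M]$ is comparable with all its vertices. This proves the formula for the union. The formula for the intersection holds by definition.

Hence $C(P[L,M])/C(X[L,M])=C(P^\circ)/C(X^\circ)$. The same arguments apply to $Y$ and $A$, and the last claim follows. ∎

Next we decompose $Q_J$. Call $K\subseteq J$ a *cut* if $K<J\setminus K$. Any two cuts $K,K'$ are nested, since $h\in K\setminus K'$ and $h'\in K'\setminus K$ would give $h<h'<h$. The differences of consecutive cuts partition $J$ into nonempty blocks

$$
J_1<J_2<\dots<J_m.
$$

Put $J_0=L$ and $J_{m+1}=M$. If $p$ is comparable with all of $J$, then $\{h\in J:h\le p\}$ is a cut, and $p$ lies below its complement. Therefore

$$
Q_J=\bigcup_{k=0}^mQ[J_k,J_{k+1}].\tag{5}
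$$

The sets on the right form a staircase in $Q$, with $U_k=\{q:J_k\le q\}$ and $D_k=\{q:q\le J_{k+1}\}$. Write $Q_{J,I}$ for the preorder $W_I$ of this staircase.

A **datum** consists of:

* a nonempty set $J\subseteq H[L,M]$, with blocks as above;
* a nonempty set $I\subseteq\{0,\dots,m\}$;
* for each $k\in I$, a nonempty subset of $S(h)$ for every $h\in J_k$, and a nonempty subset of $T(h)$ for every $h\in J_{k+1}$.

A datum determines a system $\tau$ with unknowns $(x_k)_{k\in I}$. The lower parameter set of $x_k$ is the union of the subsets of the $S(h)$ chosen for $k$. Its upper parameter set is the union of the subsets of the $T(h)$ chosen for $k$. These sets are not all empty, because $m\ge1$.

**Lemma 6.** *Every such system $\tau$ is admissible. The map $A_{J,I}\to X_{J,I}$ is assembled from the maps $A(\tau)\to X(\tau)$ indexed by the data with the given $J$ and $I$. The map $A^\circ\to X^\circ$ is assembled from these maps indexed by all data.*

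*Proof.* Suppose $k<l$ are at least two places apart in $I$. Then $1\le k+1<l\le m$, so $J_{k+1}<J_l$. By (4), no lower parameter of $x_l$ reaches an upper parameter of $x_k$ in $A$. This is admissibility.

By (3), for each $k\in I$ and $h\in J_k$, the preorder $X_{J,I}$ is covered by the up-sets $\{i(s)\le x_k\}$, for $s\in S(h)$. For each $h\in J_{k+1}$, it is covered by the down-sets $\{x_k\le i(t)\}$, for $t\in T(h)$. There are corresponding covers of $A_{J,I}$. Apply Lemma 1 to these covers one after another. By (3), the final intersections are exactly the $X(\tau)$ and $A(\tau)$. This proves the second claim.

Finally, $A^\circ\to X^\circ$ is assembled from the maps $A_J\to X_J$ by Lemma 1. Each of those is assembled from the maps $A_{J,I}\to X_{J,I}$ by (5) and Lemma 2. ∎

## 4. Proof of Theorem A

### (b) implies (a)

If $i(a)\le i(b)$, then the system $a\le x\le b$ has a solution in $X$. Comparing $H_0$ shows that it has a solution in $A$. So $i$ is full.

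By Lemma 4, it suffices to treat a finite extension. We prove that every $\square[L,M]$ is $R$-cocartesian, by induction on $|H[L,M]|$.

By Lemma 6, $A^\circ\to X^\circ$ is an $R$-equivalence. By Lemma 5, it remains to show that $Y^\circ\to P^\circ$ is one. By Lemma 1, it suffices to treat $Y_J\to P_J$ for each nonempty $J\subseteq H[L,M]$. If $H[L,M]$ is empty, there is nothing to check.

If some member of $J$ is comparable with all of $J$, then it lies in $Y_J$ and $P_J$ and is comparable with all their elements. Both preorders are then contractible.

Otherwise $J\cap P_J=\emptyset$, so (5) gives

$$
H[J_k,J_{k+1}]\subseteq H[L,M]\setminus J\qquad\text{for each }k.
$$

By induction, $\square[J_k,J_{k+1}]$ is $R$-cocartesian. Its side $A[J_k,J_{k+1}]\to X[J_k,J_{k+1}]$ is an $R$-equivalence, by Lemma 6 with $I=\{k\}$. Hence $Y[J_k,J_{k+1}]\to P[J_k,J_{k+1}]$ is an $R$-equivalence.

For $k<l$, the nonempty block $J_{k+1}$ lies between $P[J_k,J_{k+1}]$ and $P[J_l,J_{l+1}]$. So the inequalities between coordinates hold automatically in $P$, and

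$$
P_{J,I}=\prod_{k\in I}P[J_k,J_{k+1}].
$$

The same holds for $Y$. By the Eilenberg–Zilber theorem, $Y_{J,I}\to P_{J,I}$ is an $R$-equivalence. Lemma 2 shows that $Y_J\to P_J$ is one too. This completes the induction.

### (a) implies (b)

*Step 1: $i$ is full.* Suppose $i(a)\le i(b)$ but $a\not\le b$. Form $Y_0$ from $A$ by adding vertices $y,z$ and edges $y\to a$ and $b\to z$. Form $Y$ by adding also the edge $y\to z$.

The retractions $y\mapsto a$ and $z\mapsto b$ show that $A\to Y_0$ is a weak equivalence. Likewise $X\to X\cup_AY_0$ is a weak equivalence. The graph $X\cup_AY_0$ has the same preorder as $P$, so $\mathrm{RH}_*(P,X)=0$.

On the other hand, $(y,z)$ is the only nondegenerate simplex of $NY$ outside $NY_0$. Thus $\mathrm{RH}_1(Y,A)\cong R\neq0$, contradicting (a).

*Step 2: a test extension.* We prove that every admissible $\sigma$ is good, by lexicographic induction on $(n,w(\sigma))$. Here $n$ is the number of unknowns, and the *weight* is

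$$
w(\sigma)=\sum_{k=1}^n\big(k\,|S_k|+(n+1-k)\,|T_k|\big).
$$

Both moves of Lemma 3 decrease $(n,w)$, so we may assume that $\sigma$ is reduced.

Let $H$ consist of new vertices $h_1,\dots,h_{n-1}$, together with $h_0$ if $S_1\ne\emptyset$ and $h_n$ if $T_n\ne\emptyset$. This set is nonempty. Form $Y$ by adding the edges

$$
h_{k-1}\to s\quad(s\in S_k),\qquad t\to h_k\quad(t\in T_k),
$$

and the edges $h_{k-1}\to h_k$ whenever both ends exist.

An excursion from $h_{l-1}$ through $A$ to $h_k$ requires $s\le t$ for some $s\in S_l$ and $t\in T_k$. Admissibility then gives $l-1\le k$. So $H=\overline H$ is a chain, strictly ordered by index, and

$$
S(h_p)=S_{p+1}\cup\dots\cup S_n,\qquad T(h_q)=T_1\cup\dots\cup T_q.
$$

Use Section 3 with $L=M=\emptyset$. Every $J$ is a chain, so $Y_J$ and $P_J$ are contractible. By Lemma 1, $Y^\circ\to P^\circ$ is an $R$-equivalence. By (a) and Lemma 5, so is $A^\circ\to X^\circ$.

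By Lemma 6, it now suffices to prove that exactly one datum gives $\sigma$, and that all other data give good systems.

*Step 3: the data.* All blocks are singletons, so the unknowns of a system $\tau$ arising from a datum correspond to distinct gaps of the chain $J$. Here we include the two unbounded gaps.

Assign to each gap a pair $(p,q)$, where $h_p$ is its lower end and $h_q$ its upper end. Put $p=0$ if it has no lower end, and $q=n$ if it has no upper end. A gap with upper end $h_0$ or lower end $h_n$ occurs in no datum, because $T(h_0)=S(h_n)=\emptyset$. For the other gaps, the sets $\{p+1,\dots,q\}$ are nonempty, pairwise disjoint subsets of $\{1,\dots,n\}$.

So $\tau$ has at most $n$ unknowns. If it has fewer, it is good by induction.

Suppose it has $n$. Then its $k$th gap has $(p,q)=(k-1,k)$, so its parameter sets satisfy

$$
S'_k\subseteq S_k\cup\dots\cup S_n,\qquad T'_k\subseteq T_1\cup\dots\cup T_k .
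$$

Since the $S_l$ are disjoint, each $s\in S_l$ occurs as a lower parameter of $\tau$ only at positions $\le l$. Likewise each $t\in T_l$ occurs as an upper parameter only at positions $\ge l$.

Use move 2 to keep only the first occurrence of each lower parameter and the last occurrence of each upper parameter. The resulting system has weight at most $w(\sigma)$. Equality requires every parameter of $\sigma$ to occur in $\tau$ at its original position and nowhere else, that is, $\tau=\sigma$. Hence every $\tau\ne\sigma$ is good by induction.

Finally, suppose $\tau=\sigma$. Then $J$ contains $h_1,\dots,h_{n-1}$. It contains $h_0$ if $S_1\ne\emptyset$, and $h_n$ if $T_n\neq\emptyset$. So $J=H$, the set $I$ consists of the $n$ available gaps, and the chosen subsets are the $S_k$ and $T_k$. Conversely, this datum does give $\sigma$. Thus exactly one datum gives $\sigma$, and $\sigma$ is good.

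### The equivalence with (c)

Let $R=\mathbb Z$. Taking chains shows that (c) implies (a). Conversely, assume (a).

Every pushout $j\colon Y\to P$ of $i$ is again excisive. Indeed, if $j'$ is a pushout of $j$, then $\operatorname{Cone}C(i)$ maps quasi-isomorphically to both $\operatorname{Cone}C(j)$ and $\operatorname{Cone}C(j')$.

By Lemma 4 and pasting of homotopy pushouts, it therefore suffices to prove (c), for all excisive $i$, when $f$ adds one isolated vertex or one edge. The first case is immediate.

In the second case, replace the new edge $t\to s$ by $t\to h\to s$, with $h$ a new vertex. The retraction $h\mapsto s$ shows that this changes $NY$ and $NP$ only by compatible weak equivalences. Now use Section 3 with $J=H=\{h\}$ and $L=M=\emptyset$.

The preorders $Y_J$ and $P_J$ are contractible. The staircase (5) for $X$ is

$$
X_J=\{x:x\le i(t)\}\cup\{x:i(s)\le x\},
$$

and similarly for $A$. Each of these pieces is contractible. By (b), the system $t\ge x_1\le x_2\ge s$ is good. So $A_J\to X_J$ is a weak equivalence by Lemma 2(2).

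It follows that the square formed by $A_J,X_J,Y_J,P_J$ is a homotopy pushout. By Lemma 5, so are the squares formed by $A_J,Y_J,A,Y$ and by $X_J,P_J,X,P$. The pasting law shows that (1) is a homotopy pushout. ∎

## 5. Convex subgraphs

We need a standard relative form of Quillen's fibre argument [Q].

**Lemma 7.** *Let $Q\subseteq Q'$ be preorders and let $\pi\colon Q'\to B$ be monotone. Suppose that $Q\cap\pi^{-1}(B_{\ge b})\to\pi^{-1}(B_{\ge b})$ is an $R$-equivalence for every $b\in B$. Then $Q\to Q'$ is an $R$-equivalence.*

*Proof.* Form the double complex with basis the tuples $(b_0\le\dots\le b_p;\ q_0\le\dots\le q_r)$ with $b_p\le\pi(q_0)$, once for $Q$ and once for $Q'$. Each $B_{\le\pi(q_0)}$ is contractible, so the total complexes naturally compute the homology of $Q$ and of $Q'$. By hypothesis, the map between the double complexes is a quasi-isomorphism for each fixed $p$. It is therefore a quasi-isomorphism of total complexes. ∎

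**Proof of Theorem B.** The listed systems are admissible, so necessity follows from Theorem A.

For sufficiency, we show that every reduced system $\sigma$ is good. By convexity, $i$ is full, and an unknown with both lower and upper parameters takes its values in $A$. Together with the hypotheses, this settles the case $n=1$.

For $n\ge2$, consider the inclusions

$$
A(\sigma)\subseteq E\subseteq X(\sigma),\qquad E=\{x\in X(\sigma):x_n\in A\}.
$$

*The inclusion $E\subseteq X(\sigma)$ is an $R$-equivalence if the parameters of $x_{n-1}$ force it to lie in $A$.* If $T_n\ne\emptyset$, it is an equality. Otherwise, project to the preorder $B$ of tuples $(x_1,\dots,x_{n-1})$ satisfying the inequalities that do not involve $x_n$. For $b\in B$, the map $(b',x_n)\mapsto(b,x_n)$ is a deformation retraction of the preimage of $B_{\ge b}$ onto

$$
\{x\in X:S_n\cup\{b_{n-1}\}\le x\}.
$$

It retracts the part lying in $E$ onto the corresponding subset of $A$. Lemma 7 and the systems of the first kind prove the claim.

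*The inclusion $A(\sigma)\subseteq E$ is always an $R$-equivalence.* In $E$, all of $x_2,\dots,x_n$ lie in $A$. If $S_1\neq\emptyset$, the inclusion is an equality. Otherwise apply the dual argument, projecting to $(x_2,\dots,x_n)$ and using the systems of the second kind.

These two claims cover every case except $n=2$ with $S_1=T_2=\emptyset$. That case is a system of the third kind.

Now suppose that no edge enters $A$ from outside. Then every unknown with an upper parameter lies in $A$. For $n=1$, only systems of the first kind remain. For $n\ge2$, we have $A(\sigma)=E$ and the first claim applies. So systems of the first kind suffice. ∎

**Example 8.** Let $A$ be the graph $a\to c\leftarrow b$. Let $K$ be a finite simplicial complex with at least two vertices, and choose a maximal face $\omega$. Form $X$ by adjoining the nonempty faces of $K$ as vertices, with edges

$$
a\to\rho,\qquad b\to\rho,\qquad \rho\to\rho'\ \ (\rho\subsetneq\rho'),\qquad c\to\omega .
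$$

Every nonempty $S\ne\{a,b\}$ has a greatest element, so both sides of (2) are contractible. For $S=\{a,b\}$, the left side is $\{c\}$. The right side deformation retracts onto the face poset of $K$, by $c\mapsto\omega$. Thus

$$
A\subseteq X\text{ is }R\text{-excisive}\iff \widetilde H_*(K;R)=0.
$$

A face $\rho\neq\omega$ is reached from $a$ and $b$ but not from $c$, so the inclusion is never a long cofibration. Moreover, let $Y$ adjoin a vertex $y$ with edges to $a$ and $b$. The pushout of the reachability preorders in the category of small categories has two different morphisms $y\to\rho$, so it is not a preorder. Nevertheless, if $K$ is integrally acyclic, every pushout of graphs along $A\subseteq X$ is a homotopy pushout. This holds even if $K$ is not contractible.

Excisiveness also depends on the ring. If $K$ triangulates $\mathbb{RP}^2$, the inclusion is $\mathbb Q$-excisive but not $\mathbb F_2$-excisive.

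## 6. Proof of Theorem C

Take two disjoint chains

$$
\begin{aligned}
A&:\quad p_1<r_1<q_1<p_2<r_2<q_2<\dots<p_n<r_n<q_n,\\
Z&:\quad y_1<w_1<y_2<\dots<w_{n-1}<y_n .
\end{aligned}
$$

Put $E(y_k)=\{p_k,r_k,q_k\}$ and $E(w_k)=\{q_k,p_{k+1}\}$. For $a\in A$ and $z\in Z$, declare $a<z$ if $a<E(z)$, and $z<a$ if $E(z)<a$. Both $\min E(z)$ and $\max E(z)$ increase with $z$, so this defines a partial order on $A\sqcup Z$. The elements incomparable with $z$ are exactly those of $E(z)$.

Let $X$ be the Hasse diagram of this poset. It is acyclic, has $5n-1$ vertices, and contains $A$ as an induced directed path.

A *window* is an interval $[s,t]$ of $X$ with $s\in A\cup\{-\infty\}$ and $t\in A\cup\{+\infty\}$. It contains $z\in Z$ exactly when $s<E(z)<t$.

**Claim.** *A nonempty union $W$ of fewer than $n$ windows is contractible.*

Suppose first that some $w_k$ lies in $W$. A window containing $w_k$ also contains $r_k,q_k,p_{k+1},r_{k+1}$. In $X$, the greatest element strictly below $q_k$ is $r_k$, and the least element strictly above $p_{k+1}$ is $r_{k+1}$. Sending $q_k\mapsto r_k$ and then $p_{k+1}\mapsto r_{k+1}$ therefore gives a deformation retraction of $W$ onto $W\setminus E(w_k)$. There $w_k$ is comparable with every element, so $W$ is contractible.

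Suppose instead that no $w_k$ lies in $W$. Then each window contains at most one $y_k$, so some $y_k$ is not in $W$. It follows that $r_k$ is comparable with every element of $W$. If $r_k\in W$, we are done. Otherwise, each nonempty window $[s,t]$ in the union has $t<r_k$ or $s>r_k$. Take the largest such $t$, or the smallest such $s$ if there is no such $t$. This element lies in $W$ and is comparable with all of $W$. The claim follows.

Since $A$ is a chain, any system with $m$ unknowns has the same solutions as one of the form

$$
x_1\le\dots\le x_m,\quad x_k\in[s_k,t_k],\qquad\text{where } s_1\le\dots\le s_m\text{ and } t_1\le\dots\le t_m.
$$

To see this, take $s_k=\max(S_1\cup\dots\cup S_k)$ and $t_k=\min(T_k\cup\dots\cup T_m)$. For the following induction, we also allow all endpoints to be infinite.

These windows form a staircase, with union $W$. The set $W\cap A$ is a chain, and it is nonempty if $W$ is. So for $m<n$, the claim shows that $W\cap A\to W$ is an $R$-equivalence. In Lemma 2(1), every proper subset $I$ gives a system of the same form with fewer unknowns. Induction on $m$ shows that all systems with $m<n$ unknowns are good.

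Now let $\sigma$ have $n$ unknowns, with

$$
S_k=\{q_{k-1}\}\ \ (k\ge2),\qquad T_k=\{p_{k+1}\}\ \ (k\le n-1),\qquad S_1=T_n=\emptyset .
$$

It is admissible, since $q_{l-1}>p_{k+1}$ for $l\ge k+2$. The union of its windows is $W=A\cup\{y_1,\dots,y_n\}$. This is the ordinal sum of the $n$ posets $\{y_k\}\sqcup\{p_k<r_k<q_k\}$, each homotopy equivalent to $S^0$. Its nerve is the join of their nerves, so $W\simeq S^{n-1}$.

Thus $A\to W$ is not an $R$-equivalence. All shorter systems are good, so Lemma 2(1) shows that $\sigma$ is not good. By Theorem A, the inclusion is not $R$-excisive. ∎

## 7. Proof of Corollary D

A Brown category of cofibrant objects (dual to the notion in [B]) has weak equivalences and cofibrations satisfying the following axioms.

* Both classes contain the isomorphisms and are closed under composition.
* Weak equivalences satisfy two-out-of-three.
* Every map from the initial object is a cofibration.
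* Pushouts of cofibrations exist, and both cofibrations and acyclic cofibrations are stable under pushout.
* Every codiagonal factors as a cofibration followed by a weak equivalence.

By Theorem A, the proposed cofibrations are the $R$-excisive maps. These include the isomorphisms and the maps $\emptyset\to G$. They are closed under composition by pasting cocartesian squares, and under pushout by the argument at the end of Section 4. Acyclicity is preserved under pushout because $\operatorname{Cone}C(i)\simeq\operatorname{Cone}C(j)$.

We now factor an arbitrary map $f\colon A\to Y$. Let $A'$ be a copy of $A$, and let $M$ be $A\sqcup A'\sqcup Y$ with added edges $a\to a'\leftarrow f(a)$. The inclusion $A\to M$ is a long cofibration, with $\pi(a')=a$, so it is $R$-excisive.

Let $r\colon M\to Y\subseteq M$ send $a$ and $a'$ to $f(a)$ and fix $Y$. Let $u\colon M\to M$ send $a$ to $a'$ and fix all other vertices. Then $\mathrm{id}\le u\ge r$, so $r\colon M\to Y$ is an $R$-equivalence. This completes the verification of the axioms.

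For maximality, let $i\colon A\to X$ be a cofibration in any Brown category structure on graphs with the same weak equivalences. In such a category, the pushout of a weak equivalence along a cofibration is a weak equivalence [B, §4, Lemma 2, dualized]. Apply this to $r$ and the cofibration $M\to X\cup_AM$. It shows that $X\cup_AM\to X\cup_AY$ is an $R$-equivalence.

The pushout square of $X\leftarrow A\to M$ is $R$-cocartesian, because $A\to M$ is $R$-excisive. It maps to (1) by an $R$-equivalence at each corner, so (1) is $R$-cocartesian. Hence $i$ is $R$-excisive, and it satisfies (b) by Theorem A. ∎
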